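\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cbe}{competitive bundling equilibrium}

\begin{document}

\title{Constant-Factor Welfare Guarantees for\\ Competitive Bundling Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{competitive bundling equilibrium}, indivisible goods are packaged into priced bundles, every consumer receives a most profitable collection of bundles, and nothing is left unsold. Dobzinski, Feldman, Talgam-Cohen and Weinstein showed that with subadditive consumers all such equilibria may lose a logarithmic factor in welfare, even if the seller can sell lotteries. They left the submodular case open. The best published guarantee for it is $\tilde O(\sqrt{\min\{n,m\}})$, for $n$ consumers and $m$ goods.

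Our main result is that every market with submodular consumers has a competitive bundling equilibrium with lotteries whose expected welfare is a \emph{constant} fraction of the optimum. The equilibrium is exact, it uses at most $n$ anonymous prices, and every realization allocates all the goods. It can be found in polynomial time with value and demand queries. Thus, when lotteries are allowed, the cost of market clearance is bounded for submodular valuations and unbounded for subadditive ones.

Our second result is that for budget-additive consumers a constant fraction is attainable with no lotteries. The previous guarantee for this class was logarithmic.
\end{abstract}

\section{Introduction}

Prices coordinate a market when they lead consumers to ask for exactly what is on offer. With indivisible goods, item prices often cannot do this. They are guaranteed to succeed for gross substitutes valuations \cite{KC82}, but they can fail as soon as one valuation lies outside that class \cite{GS99}. A seller can restore equilibrium by packaging the goods into bundles, and the question is how much welfare this costs.

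We consider a set $M$ of $m$ goods and a set $N$ of $n$ consumers, and write $\mu=\min\{n,m\}$. Consumer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint sets of goods. Its welfare is $\SW(A)=\sum_i v_i(A_i)$, and $\opt$ is the largest welfare of any allocation. For $T\subseteq N$ we write $A_T=\bigcup_{l\in T}A_l$, and for a vector $p$ we write $p(T)=\sum_{l\in T}p_l$. An allocation $A$, together with a price $p_i\ge0$ for each bundle $A_i$, is a \emph{\cbe{}} if it satisfies:
\begin{enumerate}
\item \textbf{Profit Maximization:} $v_i(A_i)-p_i\ge v_i(A_T)-p(T)$ for all $i\in N$ and $T\subseteq N$.
\item \textbf{Market Clearance:} $A_N=M$.
\end{enumerate}

The first condition by itself costs at most half of the optimal welfare \cite{FGL}. The two together can cost an unbounded factor \cite{DFTW}. The example that shows this relies on a consumer whose value doubles when he receives the very last good, which cannot happen under decreasing marginal values. \emph{This paper asks whether decreasing marginal values make market clearance cheap.}

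\subsection*{Equilibrium Concept and Related Work}

Feldman, Gravin and Lucier \cite{FGL} introduced bundle pricing without market clearance, proved the factor of $2$ mentioned above for all valuations, and asked whether their results survive when the market must clear. Bundling is essential here: with item prices no constant factor is possible, even for submodular valuations and without clearance \cite{FGL15}. Feldman and Lucier \cite{FL} obtained market clearance at no loss for superadditive valuations. They also obtained it at a loss of $2$ for \emph{uniform} budget-additive valuations, where all consumers who want a good agree on its value.

The closest work is that of Dobzinski, Feldman, Talgam-Cohen and Weinstein \cite{DFTW}. They prove an approximation guarantee of $\tilde O(\sqrt\mu)$ for general valuations and a lower bound of $\Omega(\log\mu)$ for subadditive ones. They ask whether submodular valuations admit a better guarantee. For budget-additive valuations they place the answer between $5/4$ and $O(\log m)$. We know of no published improvement on these bounds.

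The same paper extends the solution concept to randomized allocations, building on the lottery equilibria of \cite{PT84,Gar95}. The seller announces a distribution over allocations and sells tickets. Ticket $l$ entitles its owner to the set $A_l$ of the allocation that is drawn.

\begin{definition}[{\cite[Section 9]{DFTW}}]\label{def:lottery}
A \emph{\cbe{} with lotteries} consists of a random allocation $A$ and ticket prices $q_1,\dots,q_n\ge0$, such that $A_N=M$ with probability $1$ and
\[
\E[v_i(A_i)]-q_i\ \ge\ \E[v_i(A_T)]-q(T)\qquad\text{for all } i\in N \text{ and } T\subseteq N .
\]
Its welfare is $\E[\SW(A)]$.
\end{definition}

Dobzinski et al.\ show that their $\Omega(\log\mu)$ lower bound holds for this concept too. No guarantee better than the deterministic one was known for it. Note that a consumer may buy any \emph{set} of tickets, so the requirement is much stronger than envy-freeness in expectation.

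Dughmi et al.\ \cite{DEFFL} use priced lotteries for a different purpose, namely to extend \cite{FGL} to consumers with limited budgets. Duguet et al.\ \cite{DHSS} keep market clearance and relax profit maximization. We relax neither condition.

\subsection*{Our Results}

A valuation is \emph{submodular} if $v(S)+v(S')\ge v(S\cup S')+v(S\cap S')$ for all $S,S'$. Our main result is the following (Section \ref{sec:submodular}).

\vspace{0.1in}\noindent\textbf{Theorem: }Every market with submodular consumers has a \cbe{} with lotteries that provides an $O(1)$-approximation to the optimal welfare. Such an equilibrium can be computed in randomized polynomial time with value and demand queries.

\vspace{0.1in}\noindent This replaces $\tilde O(\sqrt\mu)$ by a constant. By the lower bound of \cite{DFTW}, the theorem does not extend to subadditive valuations.

A valuation is \emph{budget-additive} if it has the form $v(S)=\min\{b,\sum_{j\in S}v(\{j\})\}$. For these valuations we determine the deterministic answer up to a constant (Section \ref{sec:budget}).

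\vspace{0.1in}\noindent\textbf{Theorem: }Every market with budget-additive consumers has a \cbe{}, without lotteries, that provides an $O(1)$-approximation to the optimal welfare.

\vspace{0.1in}\noindent Both proofs first sell a random sample of the goods without requiring clearance, and then have to place the unsold goods. The obvious step is to sell them as one large bundle to the highest bidder. The winner then no longer wants to pay for his old bundle. Adding the old bundle to the large one changes the highest bidder, and this can repeat until no small bundles remain.

Our main idea is to use two large bundles and to cross the abandoned ones, so that each winner's old bundle goes to the \emph{other} winner. If the winners are drawn independently, then what a winner receives is independent of who he is. Linear programming duality supplies a distribution of winners under which the resulting envy cancels on average. This step is modeled on the proofs that correlated equilibria exist by Hart and Schmeidler \cite{HS89} and by Nau and McCardle \cite{NM90}, which also read a Markov chain off the dual variables. Most of our work goes into the event that the same consumer is drawn twice.

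\subsection*{Limitations of the Results}

We do not know whether lotteries can be avoided for all submodular valuations, so the deterministic question of \cite{DFTW} remains open beyond the budget-additive case. With lotteries, profit maximization and the welfare guarantee hold in expectation, as in \cite{DFTW}, and only market clearance holds in every realization. We also leave open the class XOS, which lies between the submodular and the subadditive valuations. Our constants are in the hundreds, and we have not tried to optimize them.

\subsection*{Organization}

Section \ref{sec:prep} collects the tools that the two results share. Section \ref{sec:budget} treats budget-additive valuations and serves as a warm-up. Section \ref{sec:submodular} proves the main theorem. The proofs for Section \ref{sec:prep} are in Appendix \ref{apx:prep}.

\section{Submodular Welfare Maximization: Preparations}
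\label{sec:prep}

From now on all valuations are submodular, and $n\ge2$ (a single consumer can be sold all the goods). We write $v(S\mid Z)=v(S\cup Z)-v(Z)$. For any set $S$, this quantity is non-increasing in $Z$ and is at most $\sum_{j\in S}v(j\mid Z)$. Let $V=\max_i v_i(M)$. Selling $M$ at price $V$ to a consumer who values it most is a \cbe{}.

A pair $(S,p)$ that satisfies profit maximization, but possibly not market clearance, is called a \emph{stable outcome}. We denote its profits by $u_i=v_i(S_i)-p_i\ge0$. The following theorem produces stable outcomes. As in \cite{FGL}, a demand query asks a consumer for a most profitable collection among given priced bundles.

\begin{theorem}[{\cite{FGL}; see \cite[Theorem 3.1]{DFTW}}]\label{thm:FGL}
Let $B_1,\dots,B_K$ be disjoint sets of goods with reserve prices $r_1,\dots,r_K\ge0$. There is a stable outcome $(S,p)$ such that:
\begin{enumerate}
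\item Each $S_i$ is a union of some of the sets $B_k$, and $p_i$ is at least the sum of their reserve prices.
\item If $B_k$ is unsold, then $u_i\ge v_i(S_T\cup B_k)-p(T)-r_k$ for all $i\in N$ and $T\subseteq N$.
\end{enumerate}
It can be found in polynomial time with demand queries.
\end{theorem}

We use this theorem in two ways. The first shows that a market with large marginal values already has a good deterministic equilibrium. For $C\subseteq M$ define
\[
R(C)=\sum_{j\in C}\ \max_i v_i(j\mid C\setminus\{j\}).
\]

\begin{lemma}\label{lem:marginal}
For every $C\subseteq M$ there is a \cbe{} with welfare at least $R(C)/4$.
\end{lemma}

The second is the half-price argument of \cite{FGL}, with an extra charge on each good.

\begin{lemma}\label{lem:reserve}
Let $O$ be an allocation, let $P\subseteq M$, and let $a_j\ge0$ for $j\in P$. There is a stable outcome $(S,p)$ with $S_N\subseteq P$, in which $p_i>a(S_i)$ whenever $S_i\neq\emptyset$, and
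\[
\SW(S)\ \ge\ \frac12\sum_i v_i(O_i\cap P)-a(P).
\]
\end{lemma}

The outcomes in both lemmas can be found in polynomial time with value and demand queries. We connect the two lemmas by a standard sampling argument.

\begin{lemma}\label{lem:sample}
Place each good independently and uniformly in one of $k$ parts, and let $P$ and $C$ be two of the parts.
\begin{enumerate}
\item For every consumer $i$ and every set $Z$, $\ \E[v_i(Z\cap P)]\ge v_i(Z)/k$.
\item For any real functions $\phi_j$ on the subsets of $M\setminus\{j\}$, $\ \E\sum_{j\in P}\phi_j(C)=\E\sum_{j\in C}\phi_j(C\setminus\{j\})$.
\end{enumerate}
\end{lemma}

\section{Warm-Up: Budget-Additive Valuations}
\label{sec:budget}

In this section $v_i(S)=\min\{b_i,\sum_{j\in S}v_{ij}\}$, where $v_{ij}=v_i(\{j\})\le b_i$.

\begin{theorem}\label{thm:budget}
Every market with budget-additive consumers has a \cbe{} with welfare at least $\opt/392$.
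\end{theorem}

Given disjoint sets $C_1,C_2,C_3$, call consumer $i$ \emph{saturated} if $v_i(C_1)=v_i(C_2)=v_i(C_3)=b_i$. The next lemma places the unsold goods at no loss, provided that the other consumers have been priced out.

\begin{lemma}\label{lem:budget}
Let $(S,p)$ be a stable outcome that sells no good of $C_1\cup C_2\cup C_3$. Suppose that every unsaturated consumer $i$ has $S_i=\emptyset$ and $v_i(S_l)\le p_l$ for all $l$. Then there is a \cbe{} with welfare at least $\SW(S)$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:budget}]
Let $w$ be the largest welfare of a \cbe{}. For $j\notin C$ let $\phi_j(C)=\max\{v_{ij}: v_i(C)<b_i\}$, where an empty maximum is $0$. We claim that
\begin{equation}\label{eq:phi}
\sum_{j\in C}\phi_j(C\setminus\{j\})\le16w\qquad\text{for every }C\subseteq M.
\end{equation}
Let $C'$ be a uniformly random subset of $C$. Fix $j\in C$ with $\phi_j(C\setminus\{j\})>0$, and let consumer $i$ attain this maximum. His valuation is additive on $C\setminus\{j\}$, so $\E[v_i(C'\setminus\{j\})]\le b_i/2$. Moreover,
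\[
v_i(j\mid C'\setminus\{j\})=\min\{v_{ij},\,b_i-v_i(C'\setminus\{j\})\}\ \ge\ v_{ij}\Big(1-\frac{v_i(C'\setminus\{j\})}{b_i}\Big).
\]
The event $j\in C'$ has probability $1/2$ and is independent of $C'\setminus\{j\}$. Hence good $j$ contributes at least $v_{ij}/4$ to $\E[R(C')]$. Lemma \ref{lem:marginal} gives $R(C')\le4w$, and \eqref{eq:phi} follows.

Now split the goods at random into four parts $P,C_1,C_2,C_3$, and put $a_j=\sum_{k=1}^3\phi_j(C_k)$ for $j\in P$. By Lemma \ref{lem:sample} and \eqref{eq:phi}, $\E[a(P)]\le48w$. Applying Lemma \ref{lem:reserve} to an optimal allocation gives a stable outcome with $\E[\SW(S)]\ge\opt/8-48w$.

An unsaturated consumer $i$ has $v_{ij}\le a_j$ for all $j\in P$. He therefore values every non-empty $S_l$ strictly below its price, and buys nothing. So Lemma \ref{lem:budget} applies, and $\SW(S)\le w$ for every split. We conclude that $\opt/8\le49w$.
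\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:budget}]
If fewer than two consumers are saturated then $\SW(S)\le V$, and we sell $M$ as one bundle. Otherwise let $\beta_i=b_i-u_i\ge0$ for each saturated $i$. This is the most he would pay to switch to a bundle that exhausts his budget. Number the saturated consumers so that $\beta_1\ge\beta_2\ge\cdots$. Put $\beta_0=\infty$, and put $\beta_3=0$ if there are only two. Let $g(Z)$ be the largest value of an unsaturated consumer for $Z$ (zero if there is none), and let $X=M\setminus S_N$.

It is enough to find $k\in\{0,1,2\}$, a price $q\in[\beta_{k+1},\beta_k]$, and a partition of $X\cup S_1\cup\dots\cup S_k$ into sets $Z_1,\dots,Z_k$ and possibly one further set $Z_0$, such that:
\begin{itemize}
\item for $1\le l\le k$, the set $Z_l$ contains one of $C_1,C_2,C_3$ and $g(Z_l)\le q$;
\item if $Z_0$ is used, then $g(Z_0)\ge q$ and $g(Z_0)>0$.
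\end{itemize}
Indeed, sell $Z_l$ to consumer $l$ at price $q$ for $1\le l\le k$. Sell $Z_0$ at price $g(Z_0)$ to an unsaturated consumer who values it that much. Leave all other bundles and prices unchanged. The market clears and the welfare does not drop. An unsaturated consumer has profit $0$ and values no bundle above its price, so by subadditivity he cannot do better. A saturated consumer $i$ earns at most $b_i-q$ from a collection that includes a new bundle, and at most $u_i$ from any other collection. By the choice of $q$, his profit is $\max\{b_i-q,u_i\}$.

Let $Z=(X\setminus C_3)\cup S_1$. We use the first of the following cases that applies.
\begin{enumerate}
\item \emph{$g(X)>\beta_1$.} Take $k=0$, $q=\beta_1$ and $Z_0=X$.
\item \emph{$\max\{g(Z),g(C_3)\}>\beta_2$.} Take $k=1$. Let $Z_0$ be whichever of $Z$ and $C_3$ has the larger value of $g$, let $Z_1$ be the other, and let $q=\max\{\beta_2,g(Z_1)\}$. Then $q\le\beta_1$, because $g(Z_1)\le g(C_3)\le g(X)\le\beta_1$.
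\item \emph{$g(C_3\cup S_2)\le\beta_2$.} Take $k=2$, $q=\beta_2$, $Z_1=Z$ and $Z_2=C_3\cup S_2$.
\item \emph{$g(C_3\cup S_2)>\beta_2$.} Take $k=2$, $q=\beta_2$, $Z_0=C_3\cup S_2$, $Z_1=Z\setminus C_2$ and $Z_2=C_2$.
\end{enumerate}
The last two cases use that $g(Z)\le\beta_2$ and that $g$ is monotone.
\end{proof}

\section{Welfare Maximization with Submodular Valuations}
\label{sec:submodular}

A saturated consumer is indifferent to the exact contents of a large bundle, and Lemma \ref{lem:budget} depends on this. For general submodular valuations we can only arrange that marginal values on top of a large bundle are small compared to prices.

\begin{definition}\label{def:buffered}
A stable outcome $(S,p)$ is \emph{buffered} if its unsold goods can be partitioned into sets $X'$ and $X''$ such that $v_i(S_l\mid X')\le p_l/3$ and $v_i(S_l\mid X'')\le p_l/3$ for all $i,l\in N$.
\end{definition}

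Our key lemma says that with lotteries this is enough.

\begin{lemma}\label{lem:key}
For every buffered stable outcome $(S,p)$ there is a \cbe{} with lotteries whose welfare is at least $\SW(S)/63$. Given $S$, $p$, $X'$ and $X''$, it can be found in polynomial time with value queries.
\end{lemma}

We again derive the theorem first.

\begin{theorem}\label{thm:main}
Every market with submodular consumers has a \cbe{} with lotteries whose welfare is at least $\opt/522$. A randomized polynomial-time algorithm with value and demand queries always outputs a \cbe{} with lotteries, and achieves welfare at least $\opt/1044$ in expectation.
\end{theorem}

\begin{proof}
Let $O$ be any allocation. Split the goods at random into three parts $P,C_1,C_2$, and for $j\in P$ put
\[
a_j=3\max_i v_i(j\mid C_1)+3\max_i v_i(j\mid C_2).
\]
Let $(S,p)$ be the outcome of Lemma \ref{lem:reserve}. It satisfies $v_i(S_l\mid C_k)\le a(S_l)/3\le p_l/3$ for $k=1,2$. Hence it is buffered: take $X''=C_2$, and let $X'\supseteq C_1$ consist of the other unsold goods.

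Consider the equilibrium of Lemma \ref{lem:key} and the equilibria that Lemma \ref{lem:marginal} gives for $C_1$ and for $C_2$. Output the best of the three, and let $\alg$ be its welfare. Taking expectations over the random split, Lemma \ref{lem:sample} gives $\E[a(P)]=3\,\E[R(C_1)+R(C_2)]\le24\,\E[\alg]$. Therefore
\[
63\,\E[\alg]\ \ge\ \E[\SW(S)]\ \ge\ \frac{\SW(O)}6-24\,\E[\alg],
\]
so $\E[\alg]\ge\SW(O)/522$. For existence take $O$ to be optimal. For the algorithm take the greedy allocation, which has welfare at least $\opt/2$ and needs only value queries \cite{LLN06}.
\end{proof}

\begin{remark}
Time-sharing can take the place of chance. Suppose that the goods are rented out for $k$ periods and that values add up across periods. For rational valuations the lottery we construct has rational probabilities. If $k$ is a common denominator, then using each allocation in the corresponding number of periods, and multiplying the prices by $k$, gives a deterministic \cbe{} of the rental market with the same approximation factor.
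\end{remark}

The rest of this section proves Lemma \ref{lem:key}. Fix $(S,p)$, $X'$ and $X''$. We write $\bar Z=M\setminus Z$ and $z^+=\max\{z,0\}$, and $\delta_{ie}$ is $1$ if $i=e$ and $0$ otherwise. By subadditivity, the quantity
\[
\kappa_i(Z)=v_i(Z)+v_i(\bar Z)-v_i(M)
\]
is non-negative.

\subsection{A Linear Program}

Let $\cF$ consist of all unions of at most three of the sets $X',X'',S_1,\dots,S_n$ (including the empty union), together with their complements. The lottery is supported on $\poly(n)$ \emph{candidate} allocations, each of which allocates all the goods. They are of two kinds.
\begin{itemize}
\item A \emph{completion} has a set $H$ of one or two consumers, called its \emph{holders}. Each $l\notin H$ keeps $S_l$, and each $e\in H$ receives a large bundle $Z_e$. If $H=\{e\}$ then $Z_e=X'\cup X''\cup S_e$. If $H=\{e,f\}$ then one holder receives $X'$, the other receives $X''$, and each of $S_e,S_f$ goes to either of the two.
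\item A \emph{split} $(e,f,Z)$, where $e\ne f$ and $Z\in\cF$, gives $Z$ to $e$ and $\bar Z$ to $f$.
\end{itemize}
Completions carry the welfare, since each has welfare at least $\SW(S)-2V$. Splits serve to correct incentives.

Each candidate $A$ has \emph{base prices} $\pi^A$. In a completion, $\pi^A_l=p_l$ for $l\notin H$ and $\pi^A_e=0$ for $e\in H$. In a split, $\pi^A=0$.

We describe a purchase by consumer $i$ by a vector in $D_i=\{t\in[0,1]^N: t_i\in\{0,1\}\}$. The fractional coordinates are needed only for the algorithm, and on a first reading $t$ can be taken to be the indicator vector $\mathbf 1_T$ of a set of tickets. For a completion $A$ define
\begin{align*}
\ell^A_i(t)&=\sum_{e\in H}(\delta_{ie}-t_e)\big(v_i(Z_e)-u_i\big)+\tau^A(t),\\
\text{where}\quad \tau^A(t)&=\frac23\sum_{l\notin H}p_l\,\max_{e\in H}\,(t_l+t_e-1)^+ .
\end{align*}
The term $\tau^A$ accounts for the money wasted by buying small bundles on top of a large one. For a split $A=(e,f,Z)$ define
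\[
\ell^A_i(t)=(\delta_{ie}-t_e)\,v_i(Z)+(\delta_{if}-t_f)\,v_i(\bar Z)+\delta_{ie}\,t_et_f\,\kappa_e(Z).
\]

\begin{claim}\label{cl:margin}
For every candidate $A$, consumer $i$ and set $T\subseteq N$,
\[
\big(v_i(A_i)-\pi^A_i\big)-\big(v_i(A_T)-\pi^A(T)\big)\ \ge\ \ell_i^A(\mathbf 1_T).
\]
\end{claim}

\begin{proof}
For a split, the left side equals the first two terms of $\ell^A_i(\mathbf 1_T)$, plus $\kappa_i(Z)\ge0$ if $T$ contains both $e$ and $f$.

For a completion we have $v_i(A_i)-\pi^A_i=u_i+\sum_{e\in H}\delta_{ie}(v_i(Z_e)-u_i)$. So we must show that
\[
v_i(A_T)-\pi^A(T)\ \le\ u_i+\sum_{e\in T\cap H}\big(v_i(Z_e)-u_i\big)-\tau^A(\mathbf 1_T).
\]
If $T\cap H=\emptyset$ then $\tau^A(\mathbf 1_T)=0$, and this is the stability of $(S,p)$. Otherwise $A_{T\cap H}$ contains $X'$ or $X''$, so each $l\in T\setminus H$ adds at most $p_l/3$ to the value and adds $p_l$ to the price. Hence
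\[
v_i(A_T)-\pi^A(T)\le v_i(A_{T\cap H})-\tau^A(\mathbf 1_T).
\]
This settles the case $|T\cap H|=1$. If $T\cap H=\{e,f\}$, then submodularity and Definition \ref{def:buffered} give
\[
v_i(Z_e\cup Z_f)+v_i(S_i)\le v_i(Z_e\cup S_i)+v_i(Z_f\cup S_i)\le v_i(Z_e)+v_i(Z_f)+\tfrac23p_i .
\]
Since $v_i(S_i)=u_i+p_i$, we get $v_i(Z_e\cup Z_f)\le v_i(Z_e)+v_i(Z_f)-u_i$, as needed.
\end{proof}

Consider the following program. Its variables are a probability distribution $x$ over the candidates and a vector $y\in\mathbb R^N$.
\begin{equation}\label{eq:LP}
\max\ \sum_A x_A\SW(A)\qquad\text{s.t.}\qquad \sum_A x_A\,\ell^A_i(t)\ \ge\ y_i-\sum_{e}t_ey_e\quad\text{for all } i\in N,\ t\in D_i .
\end{equation}
The set $D_i$ is a union of two faces of the cube. The hyperplanes $t_l+t_e=1$ and $t_e=t_f$ cut these faces into polytopes on which every $\ell^A_i$ is affine. Only the vertices of these polytopes matter, so \eqref{eq:LP} is a finite linear program.

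Every feasible solution yields a \cbe{} with lotteries. Draw $A$ according to $x$, and price ticket $l$ at $q_l=y_l+\E[\pi^A_l]$. Claim \ref{cl:margin} gives the inequalities of Definition \ref{def:lottery}. The inequality for $i\ne l$ and $T=\{i,l\}$ shows that $q_l\ge0$.

If $v_e(M)=V$, then the split $(e,f,M)$ is a feasible solution, with $y_e=V$ and all other $y_l=0$. So the program has an optimal value $\omega\ge V$. Our goal is to show that $\SW(S)\le63\omega$.

\subsection{The Dual Solution}

By duality there are multipliers $\lambda_{i,t}\ge0$ for $i\in N$ and $t\in D_i$, finitely many of them non-zero, with two properties. First, the matrix
\[
Q_{ie}=\sum_t\lambda_{i,t}\,(\delta_{ie}-t_e)
\]
has zero column sums; these are the dual constraints of the free variables $y_e$. Second, writing $\Phi(A)=\sum_{i,t}\lambda_{i,t}\,\ell^A_i(t)$,
\begin{equation}\label{eq:dual}
\SW(A)+\Phi(A)\le\omega\qquad\text{for every candidate }A.
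\end{equation}
We will find a completion $A$ with $\Phi(A)\ge-60\omega$. Since $\SW(A)\ge\SW(S)-2\omega$, inequality \eqref{eq:dual} then gives $\SW(S)\le63\omega$.

Define
\[
s_e(Z)=\sum_iQ_{ie}\,v_i(Z),\qquad U_e=\sum_iQ_{ie}\,u_i,\qquad \sigma=\max_{e\in N,\ Z\in\cF}s_e(Z)\ \ge 0 .
\]
Informally, $s_e(Z)$ measures how much more $e$ values $Z$ than the consumers who are tempted by his ticket. For a completion,
\begin{equation}\label{eq:completion}
\Phi(A)=\sum_{e\in H}\big(s_e(Z_e)-U_e\big)+\sum_{i,t}\lambda_{i,t}\,\tau^A(t),
\end{equation}
and the last sum is non-negative. For the splits, \eqref{eq:dual} gives
\begin{equation}\label{eq:split}
s_e(Z)+s_f(\bar Z)+\kappa_e(Z)\sum_t\lambda_{e,t}\,t_et_f\ \le\ \omega\qquad\text{for all }e\ne f\text{ and }Z\in\cF .
\end{equation}
In particular $s_e(M)\le\omega$.

The off-diagonal entries of $Q$ are non-positive, so $I-\eta Q$ is column-stochastic for small $\eta>0$. Let $h$ be a stationary distribution of this matrix. Then $Qh=0$, and therefore
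\begin{equation}\label{eq:mean}
\sum_eh_e\,s_e(Z)=0\quad\text{for every }Z,\qquad\text{and}\qquad\sum_eh_eU_e=0 .
\end{equation}
Finally, the zero column sums give $s_e(S_e)-U_e=\sum_iQ_{ie}\,(v_i(S_e)-p_e-u_i)$. The term $i=e$ vanishes. In every other term both factors are non-positive, by stability. Hence
\begin{equation}\label{eq:U}
U_e\le s_e(S_e)\le\sigma\qquad\text{for every }e .
\end{equation}

We treat the cases $\sigma\le20\omega$ and $\sigma>20\omega$ separately.

\subsection{Two Independent Holders}

The next lemma settles the case $\sigma\le20\omega$.

\begin{lemma}\label{lem:small}
Some completion has $\Phi(A)\ge-3\sigma$.
\end{lemma}

\begin{proof}
Suppose first that $h_e\ge1/3$ for some $e$. By \eqref{eq:mean}, every $Z\in\cF$ satisfies $h_es_e(Z)\ge-(1-h_e)\sigma$, so $s_e(Z)\ge-2\sigma$. By \eqref{eq:completion} and \eqref{eq:U}, the completion with $H=\{e\}$ has $\Phi(A)\ge-3\sigma$.

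Otherwise draw $e$ and $f$ independently from $h$, and let
\[
G=s_e(X'\cup S_f)+s_f(X''\cup S_e).
\]
By \eqref{eq:mean}, the first term has mean zero given $f$, and the second has mean zero given $e$. Thus $\E[G]=0$. Always $G\le2\sigma$, and $\Pr[e=f]=\sum_lh_l^2<1/3$. It follows that $\E[G\mid e\ne f]\ge-\sigma$. Pick $e\ne f$ with $G\ge-\sigma$. By \eqref{eq:completion} and \eqref{eq:U}, the completion with $Z_e=X'\cup S_f$ and $Z_f=X''\cup S_e$ has $\Phi(A)\ge G-2\sigma\ge-3\sigma$.
\end{proof}

\subsection{One Permanent Holder}

Assume now that $\sigma>20\omega$, and put $\varepsilon=\omega/\sigma<1/20$. Rename the consumers so that consumer $1$ attains the maximum that defines $\sigma$. Let
\[
d=Q_{11}=\sum_{t:\,t_1=0}\lambda_{1,t}=\sum_{i\ne1}|Q_{i1}| .
\]
Since $s_1$ is not identically zero, we have $d>0$, and \eqref{eq:mean} gives $h_1<1$. For $f\ne1$ let
\[
\bar t_f=\frac1d\sum_{t:\,t_1=0}\lambda_{1,t}\,t_f\ \in[0,1],\qquad\text{and put}\qquad \nu=\sum_{f\ne1}h_f\,(1-\bar t_f).
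\]
The splits force the dual solution into a very particular shape. Consumer $1$ carries almost exactly half of $h$, and when he gives up his own ticket he buys almost all of the other half.

\begin{claim}\label{cl:shape}
$|2h_1-1|\le\varepsilon$ and $\nu\le\varepsilon$.
\end{claim}

\begin{proof}
Let $\alpha=\frac1d\sum_{t:\,t_1=1}\lambda_{1,t}\sum_{f\ne1}h_ft_f\ge0$. The first row of $Qh=0$, divided by $d$, reads $h_1=\alpha+(1-h_1-\nu)$. Thus
\[
\alpha-\nu=2h_1-1 .
\]
Since $\nu\le1-h_1$, we also have $\alpha\le h_1$.

Choose $Z\in\cF$ with $s_1(Z)=\sigma$. Multiply \eqref{eq:split} for $e=1$ by $h_f$ and sum over $f\ne1$. By \eqref{eq:mean}, this gives
\[
(1-h_1)\sigma-h_1s_1(\bar Z)+\alpha d\,\kappa_1(Z)\le(1-h_1)\omega .
\]
Since $Q_{i1}\le0$ for $i\neq1$,
\[
d\,\kappa_1(Z)\ \ge\ \sum_iQ_{i1}\kappa_i(Z)\ =\ s_1(Z)+s_1(\bar Z)-s_1(M)\ \ge\ \sigma+s_1(\bar Z)-\omega .
\]
Combining the last two displays,
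\[
(1-h_1+\alpha)\sigma-(h_1-\alpha)s_1(\bar Z)\le(1-h_1+\alpha)\omega\le\omega .
\]
As $s_1(\bar Z)\le\sigma$ and $\alpha\le h_1$, the left side is at least $(1-2h_1+2\alpha)\sigma=(\alpha+\nu)\sigma$. So $\alpha+\nu\le\varepsilon$, which implies both assertions.
\end{proof}

The claim suggests making consumer $1$ a holder with certainty and drawing only the second holder. For $f\ne1$ let $g_f=h_f/(1-h_1)$, and let $\gamma=h_1/(1-h_1)$. By \eqref{eq:mean},
\begin{equation}\label{eq:g}
\sum_{f\ne1}g_f\,s_f(Z)=-\gamma\,s_1(Z),\qquad\sum_{f\ne1}g_fU_f=-\gamma\,U_1 .
\end{equation}
By Claim \ref{cl:shape} we have $\frac{19}{40}\le h_1\le\frac{21}{40}$, and so
\begin{equation}\label{eq:numbers}
\gamma\ge\tfrac{19}{21},\qquad|1-\gamma|\le\tfrac{40}{19}\varepsilon,\qquad\sum_{f\ne1}g_f(1-\bar t_f)\le\tfrac{40}{19}\varepsilon<\tfrac18 .
\end{equation}
By \eqref{eq:U} and \eqref{eq:g}, the number $U_1$ and all the numbers $s_1(Z)$ with $Z\in\cF$ lie in $[-\frac{21}{19}\sigma,\sigma]$. Since $\frac{40}{19}\cdot\frac{21}{19}<3$,
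\begin{equation}\label{eq:three}
|(1-\gamma)U_1|\le3\omega\qquad\text{and}\qquad|(1-\gamma)s_1(Z)|\le3\omega\quad\text{for all }Z\in\cF .
\end{equation}

One more estimate is needed, for the case that a single consumer carries most of $g$. Write $\Sigma_f=s_1+s_f$.

\begin{claim}\label{cl:pair}
For every $f\ne1$ and all $Z,Z'\in\cF$, $\ g_f\big(\Sigma_f(Z)-\Sigma_f(Z')\big)\le8\omega$.
\end{claim}

\begin{proof}
Fix $Z\in\cF$. Averaging \eqref{eq:split} for $e=1$ according to $g$ gives $s_1(Z)\le\gamma s_1(\bar Z)+\omega$. By \eqref{eq:three}, $s_1(Z)\le s_1(\bar Z)+4\omega$. The split $(1,f,\bar Z)$ gives $s_1(\bar Z)+s_f(Z)\le\omega$. Hence $\Sigma_f(Z)\le5\omega$ for every $f\ne1$.

On the other hand, $\sum_{f\neq1}g_f\Sigma_f(Z)=(1-\gamma)s_1(Z)\ge-3\omega$. So the non-negative numbers $g_f(5\omega-\Sigma_f(Z))$ sum to at most $8\omega$, and each of them lies in $[0,8\omega]$. The same holds for $Z'$, and the claim follows by subtraction.
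\end{proof}

\begin{lemma}\label{lem:large}
If $\sigma>20\omega$, then some completion has $\Phi(A)\ge-46\omega$.
\end{lemma}

\begin{proof}
Let $Y'=X'\cup S_1$ and $Y''=X''$. We build a random completion with holders $1$ and $f$, where $f$ is drawn from $g$. An independent fair coin decides which holder receives $Y'$ and which receives $Y''$. If $g_f>1/2$, the bundle $S_f$ goes to the holder of $Y'$. Otherwise it goes to consumer $1$. We bound the expectation of \eqref{eq:completion}.

If $S_f$ were left out, then by \eqref{eq:g} and \eqref{eq:three} the first sum in \eqref{eq:completion} would have expectation
\[
(1-\gamma)\Big(\frac{s_1(Y')+s_1(Y'')}2-U_1\Big)\ \ge\ -6\omega .
\]
For each $l\ne1$, let $\Delta_l$ be the change in this expectation caused by placing $S_l$ in the event $f=l$. There are three kinds of consumers $l$.

\begin{enumerate}
\item \emph{$g_l>1/2$.} There is at most one such consumer. By Claim \ref{cl:pair},
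\[
\Delta_l=\tfrac12\,g_l\big(\Sigma_l(Y'\cup S_l)-\Sigma_l(Y')\big)\ge-4\omega .
\]

\item \emph{$g_l\le1/2$ and $\bar t_l<7/8$.} Here $\Delta_l$ is $g_l$ times the average of $s_1(Y\cup S_l)-s_1(Y)$ over $Y\in\{Y',Y''\}$. The values of $s_1$ on $\cF$ lie in an interval of length $\frac{40}{19}\sigma$. By \eqref{eq:numbers}, consumers of this kind have total $g$-mass at most $8\cdot\frac{40}{19}\varepsilon$. So their $\Delta_l$ sum to at least $-8(\frac{40}{19})^2\omega\ge-36\omega$.

\item \emph{$g_l\le1/2$ and $\bar t_l\ge7/8$.} For $Y\in\{Y',Y''\}$, Definition \ref{def:buffered} gives
\[
s_1(Y\cup S_l)-s_1(Y)=\sum_iQ_{i1}\,v_i(S_l\mid Y)\ \ge\ -d\,p_l/3 .
\]
Thus $\Delta_l\ge-d\,p_l/6$. We cover this loss with the terms indexed by $l$ in the last sum of \eqref{eq:completion}. Keep only those with $i=1$ and $t_1=0$, and bound the maximum in $\tau^A$ from below by $t_l+t_f-1$. The expected contribution is then at least
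\[
\frac23\,p_l\,d\sum_{f\ne1,l}g_f\big(\bar t_l-(1-\bar t_f)\big)\ \ge\ \frac23\,p_l\,d\,\Big(\frac12\cdot\frac78-\frac18\Big)\ =\ \frac5{24}\,d\,p_l ,
\]
where we used \eqref{eq:numbers}. This is at least $d\,p_l/6$, so consumers of this kind cause no net loss.
\end{enumerate}
All remaining terms in the last sum of \eqref{eq:completion} are non-negative. Hence $\E[\Phi(A)]\ge-(6+4+36)\omega$.
\end{proof}

By Lemmas \ref{lem:small} and \ref{lem:large}, some completion always has $\Phi(A)\ge-60\omega$. Therefore $\omega\ge\SW(S)/63$, which is the existential part of Lemma \ref{lem:key}.

\subsection{Computing the Equilibrium}

It remains to solve \eqref{eq:LP} in polynomial time, assuming as usual that all values are rationals of polynomial length. The program has $\poly(n)$ variables, and the functions $\ell_i^A$ are determined by $\poly(n)$ value queries. The vertices $t$ that index its constraints solve linear systems with coefficients in $\{0,\pm1\}$, so they have polynomial length. By the equivalence of separation and optimization for rational polyhedra \cite{GLS}, it suffices to find a violated constraint, if there is one, for a given distribution $x$ and vector $y$.

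Fix a consumer $i$ and a value $t_i\in\{0,1\}$. On this face of the cube, $\ell_i^A$ is affine for every split. For every completion it is an affine function plus a non-negative combination of maxima of at most three affine functions. Minimizing $\sum_Ax_A\ell^A_i(t)+\sum_et_ey_e$ over the face is therefore a linear program of polynomial size. Solving these $2n$ programs, and comparing each minimum with $y_i$, solves the separation problem. This completes the proof of Lemma \ref{lem:key}. \qed

\appendix
\section{Missing Proofs: Preparations}
\label{apx:prep}

The first proof is a variant of the high-demand bundlings of \cite{DFTW}. There, each bundle needs as many interested consumers as there are bundles. Here two suffice, because their interest is measured at the margin.

\begin{proof}[Proof of Lemma \ref{lem:marginal}]
Assign each $j\in C$ to a consumer who maximizes $v_i(j\mid C\setminus\{j\})$. Let $G_i$ be the set assigned to $i$, and let $w_i=\sum_{j\in G_i}v_i(j\mid C\setminus\{j\})$. Then $\sum_iw_i=R(C)$, and submodularity gives $v_i(G_i\mid C\setminus G_i)\ge w_i$. Number the consumers so that $w_1\ge w_2\ge\cdots$.

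For each $k\ge1$ with $2k\le n$ and $w_{2k}>0$, form the bundle $B_k=G_{2k-1}\cup G_{2k}$ with reserve price $r_k=\frac23w_{2k}$. Put the remaining goods of $M$, if any, in a bundle $B_0$ with reserve price $0$. Let $(S,p)$ be the outcome of Theorem \ref{thm:FGL}.

Suppose that some $B_k$ with $k\ge1$ is unsold. At least one consumer $i\in\{2k-1,2k\}$ does not hold $B_0$. Then $S_i\subseteq C\setminus G_i$, so $v_i(B_k\mid S_i)\ge w_i>r_k$. This contradicts the second property of Theorem \ref{thm:FGL} with $T=\{i\}$. If $B_0$ is unsold, add it free of charge to the bundle of any consumer. By the same property, the outcome remains stable.

We have obtained a \cbe{}. Its welfare is at least its revenue, which is at least $\frac23\sum_kw_{2k}\ge\frac13(R(C)-w_1)$. Selling $M$ as one bundle gives welfare $V\ge w_1$. The better of the two equilibria has welfare at least $R(C)/4$.
\end{proof}

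\begin{proof}[Proof of Lemma \ref{lem:reserve}]
For each $i$ with $v_i(O_i\cap P)>0$, form the bundle $B_i=O_i\cap P$ with reserve price $r_i=\frac12v_i(B_i)+a(B_i)$, and apply Theorem \ref{thm:FGL}. Its first property gives $p_l>a(S_l)$ whenever $S_l\ne\emptyset$.

The welfare is the revenue plus the sum of the profits, and all profits are non-negative. If $B_i$ is sold, it contributes at least $r_i$ to the revenue. If it is unsold, the second property with $T=\emptyset$ gives $u_i\ge v_i(B_i)-r_i$. In both cases we collect at least $\frac12v_i(B_i)-a(B_i)$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
By subadditivity, $v_i(Z)$ is at most the total value of the intersections of $Z$ with the $k$ parts. These intersections are identically distributed, which gives the first assertion. For the second, the part that contains $j$ is independent of $C\setminus\{j\}$, and $C=C\setminus\{j\}$ when $j\in P$. So good $j$ contributes $\frac1k\,\E[\phi_j(C\setminus\{j\})]$ to each side.
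\end{proof}

\end{document}
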